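\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\EIK}{\mathrm{EIK}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Weights and monodromy of the exotic inverted Kloosterman sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
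Let $B$ be a finite \'etale $\F_q$-algebra of degree $n+1$ and $\chi$ a character of $B^*$. Fu and Wan attached to these data a mixed sheaf on $\Gm$ and used it to bound the exotic inverted Kloosterman sum. We show that their sheaf is geometrically hypergeometric, and we determine its weight filtration for all $p$, $n$ and $\chi$, including at the fibre in characteristic $2$ that they had to exclude. This gives the square root estimate with the best possible constant, and the exact list of cases in which square root cancellation fails. We also compute the connected monodromy group of the pure part, up to Kummer induction, whenever $p\nmid n+1$ and in most other cases. A Sato--Tate law for the untwisted sums follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sums and their estimates}
Let $\F_q$ be a finite field of characteristic $p$, and let $B$ be a finite \'etale $\F_q$-algebra of degree $N=n+1\geq2$, with trace $\Tr$ and norm $\Nm$. Fix a prime $\ell\neq p$ and an isomorphism $\Ql\cong\mathbb C$. For a character $\chi$ of $B^*$ and a nontrivial additive character $\psi$ of $\F_q$, the exotic inverted Kloosterman sum is
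$$\EIK(\F_q,a)=\sum_{\substack{x\in B^*,\ \Nm(x)=a\\ \Tr(x)\neq0}}\chi(x)\,\psi\Big(\frac1{\Tr(x)}\Big),\qquad a\in\F_q^*.$$
After rescaling $x$ we may assume that $\psi$ factors through the trace to $\F_p$, and we do so throughout.

Katz \cite{K95} introduced these sums and estimated them for $n=1$. Lin and Wan \cite{LW} treated $B=\F_q^{n+1}$ with $p\nmid n+1$. Fu and Wan \cite{FW} proved for all $B$ that
\begin{equation}\label{FWbound}
\Big|\EIK(\F_q,a)+\frac1q\sum_{\Nm(x)=a}\chi(x)\Big|\leq
\begin{cases}(2n+2)q^{n/2}&\text{if }p\nmid n+1,\\ (n+1)q^{n/2}&\text{if }p\mid n+1,\end{cases}
\end{equation}
except when $p=2$, $n\equiv1\bmod4$ and $a=1$. We call this the \emph{exceptional fibre}. Wan and Zhang \cite{WZ} have since extended (\ref{FWbound}) to semisimple algebras, with the same constants. Fu and Wan asked what happens at the exceptional fibre, and what the weight decomposition of the underlying sheaf is \cite[Question 3.8 (i), (ii)]{FW}. We answer both questions in full.

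By a \emph{character} without qualification we mean an element of the direct limit of the groups $\mathrm{Hom}(\F_{q^s}^*,\Ql^*)$ under the norm maps. Write $B=\prod_j\F_{q^{n_j}}$, $\chi=(\chi_j)$, and $N=p^km$ with $p\nmid m$. Let $X$ be the multiset of the $N$ characters $\chi_j^{q^i}$ $(0\leq i<n_j)$. Their product is $\omega=\chi|_{\F_q^*}$. Let $R$ be the set of the $m$ characters $\rho$ with $\rho^N=\omega$, and let $e(\rho)$ be the multiplicity of $\rho$ in $X$. Put
$$c=\sum_{\rho\in R}\min(e(\rho),2),\qquad r=\max(N,2m)-c.$$
These data do not change when $\F_q$ is extended. Note that $N=2m$ if and only if $p=2$ and $n\equiv1\bmod 4$. Also, $r=0$ if and only if $X=2R$, the multiset containing each element of $R$ twice.

Let $\mathrm g_B(\theta)=\sum_{x\in B^*}\theta(x)\psi(\Tr(x))$ be the Gauss sum, written $\mathrm g(\theta)$ when $B=\F_q$. For $\rho\in R$ with $\rho^q=\rho$, put
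$$\gamma_\rho=(-1)^{n+1}q^{-1}\,\mathrm g_B\big(\chi\cdot(\bar\rho\circ\Nm)\big),\qquad\text{so that}\quad|\gamma_\rho|=q^{(n-1-e(\rho))/2}.$$
Let $\kappa_\rho$ be $0$, $1$ or $1+q$ according as $e(\rho)=0$, $e(\rho)=1$ or $e(\rho)\geq2$. Define the error term $\Delta(\F_q,a)$ by
$$\EIK(\F_q,a)=-\frac1q\sum_{\Nm(x)=a}\chi(x)+(-1)^n\sum_{\rho\in R,\ \rho^q=\rho}\kappa_\rho\gamma_\rho\,\rho(a)+\Delta(\F_q,a).$$
Let $\Delta(\F_{q^s},a)$ be the same quantity for $B\otimes\F_{q^s}$, with $\chi$ and $\psi$ composed with the norm and the trace.

\begin{theorem}\label{estimate} Let $p$, $n$, $B$ and $\chi$ be arbitrary.
\begin{enumerate}[(i)]
\item Outside the exceptional fibre,
$$|\Delta(\F_q,a)|\leq rq^{n/2},\qquad \limsup_{s\to\infty}q^{-sn/2}|\Delta(\F_{q^s},a)|=r.$$
\item At the exceptional fibre, if $X\neq2R$, then $r\geq2$ and
$$|\Delta(\F_q,1)|\leq(r-2)q^{n/2}+q^{(n-1)/2},\qquad \limsup_{s\to\infty}q^{-sn/2}|\Delta(\F_{q^s},1)|=r-2.$$
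\item At the exceptional fibre, if $X=2R$, then $\Delta(\F_q,1)=b$, where $b=q^{-1}\mathrm g_B(\chi)\mathrm g(\bar\omega)^2$ for $\omega\neq1$ and $b=q\,\mathrm g_B(\chi)$ for $\omega=1$. In particular $|\Delta(\F_q,1)|=q^{(n+1)/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The sum over $\rho$ has absolute value at most $cq^{(n-1)/2}$. So the constants in (\ref{FWbound}) are asymptotically optimal exactly when $c=0$. Square root cancellation fails only in case (iii), whose instance $n=1$ was noticed in \cite{K95}.

(ii) For $\chi=1$ we have $r=2n$ if $p\nmid n+1$, and $r=n-1$ if $p\mid n+1$. For split $B$ and $p\nmid n+1$, the bound $2nq^{n/2}$ is \cite[Corollary 1.4]{LW}.

(iii) The reduction formula of \cite{WZ} is an exact identity. Theorem \ref{estimate} therefore carries over to the sums over semisimple algebras studied there.
\end{remark}

\subsection{The exotic inverted Kloosterman sheaf}
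Let $\cL_\psi$ be the Artin--Schreier sheaf, $\cK_\rho$ the Kummer sheaf of $\rho$, and $\cK_\chi$ the Lang sheaf of $\chi$ on the torus $\mathbb T=\mathrm{Res}_{B/\F_q}\Gm$. The exotic inverted Kloosterman sheaf of \cite[\S3]{FW} is the complex
$$\cH=R\pi_!\big(\cK_\chi(x)\otimes\cL_\psi(y+z-yz\Tr(x))\big)(1)[n+2],$$
where $\pi:\mathbb T\times\Gm^2\to\Gm$ sends $(x,y,z)$ to $\Nm(x)$. The main theorem of \cite{FW} says that, outside the exceptional fibre, $\cH$ is a lisse sheaf of rank $\max(N,2m)$, mixed of weights $\leq n$.

Let $X'$ and $Y'$ be the disjoint multisets obtained from $X$ and $2R$ by cancelling their $c$ common elements. The hypergeometric complexes $\Hyp_\lambda$ are recalled in Section 2. Our main result is the following.

\begin{theorem}\label{main} The complex $\cH[1]$ is perverse, and is geometrically isomorphic to $\Hyp_\lambda(X;2R)$ for some $\lambda\in\F_p^*$. There is an exact sequence of perverse sheaves over $\F_q$
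$$0\to\cE[1]\to\cH[1]\to\cQ\to0$$
with the following properties.
\begin{enumerate}[(i)]
\item $\cE$ is lisse of rank $c$. Geometrically $\cE=\bigoplus_{\rho\in R}\cE_\rho$, where $\cE_\rho$ is zero or indecomposable, of rank $\min(e(\rho),2)$. Extend $\F_q$ so that $\rho^q=\rho$. If $e(\rho)=1$, then $\cE_\rho\cong\cK_\rho\otimes\gamma_\rho^{\deg}$, of weight $n-2$. If $e(\rho)\geq2$, then $\cE_\rho$ is an extension of $\cK_\rho\otimes(q\gamma_\rho)^{\deg}$ by $\cK_\rho\otimes\gamma_\rho^{\deg}$, of weights $n+1-e(\rho)$ and $n-1-e(\rho)$.
\item $\cQ$ is pure of weight $n+1$, and is geometrically the simple object $\Hyp_\lambda(X';Y')$. If $r>0$, then $\cQ=\cP[1]$ for a sheaf $\cP$ which, outside the exceptional fibre, is lisse of rank $r$ and pure of weight $n$.
\item If $N=2m$ and $r>0$, the local monodromy of $\cP$ at $1$ is a transvection. The stalk $\cP_{\bar1}$ has $r-2$ Frobenius eigenvalues of weight $n$, one of weight $n-1$, and no others.
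\item If $r=0$, then $\cQ$ is supported at $1$, of rank one, with Frobenius eigenvalue $b$.
\end{enumerate}
In particular, $\cH[1]$ is pure if and only if no element of $X$ lies in $R$.
\end{theorem}

\subsection{The monodromy group}\label{monosetup}
Suppose $r>0$. Let $d$ be the number of characters $\epsilon$ with $\epsilon X'=X'$ and $\epsilon Y'=Y'$. Then $X'$ and $Y'$ consist of all $d$-th roots of the elements of two multisets $X_0$ and $Y_0$. Geometrically $\cP\cong[d]_*\cP_0$, where $[d](t)=t^d$ and $\cP_0[1]=\Hyp_\mu(X_0;Y_0)$ for some $\mu$. Put
$$D=r/d,\qquad w=|N-2m|/d,$$
and let $G\subset\mathrm{GL}_D$ be the geometric monodromy group of $\cP_0$.

Call a character $\tau$ \emph{admissible} if $pw$ is even and both $\tau X_0$ and $\tau Y_0$ are stable under inversion. If such a $\tau$ exists, we are in the \emph{symplectic case} when $D$ and $w$ are even and $\prod\tau X_0=\prod\tau Y_0$, and in the \emph{orthogonal case} otherwise. Consider the condition
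$$(*)\qquad e(\rho)=0\ \text{ for some }\rho\in R.$$
It holds whenever $\cH[1]$ is pure. It also holds whenever $p\nmid N$, unless $X=R$, in which case $D=1$ and $G$ is finite.

\begin{theorem}\label{mono} Suppose that $(*)$ holds, or that $w=0$, or that $G$ is infinite and $D\geq10$. Then $G^0$ is $\mathrm{Sp}_D$ in the symplectic case, $\mathrm{SO}_D$ in the orthogonal case, and $\mathrm{SL}_D$ otherwise, with exactly the following exceptions. Both belong to the orthogonal case with $p\nmid N$.
\begin{enumerate}[(a)]
\item If $p=2$, $w=3$ and $D=4$, then $G^0\cong\mathrm{SL}_2$.
\item Suppose $w\in\{6,7\}$ and $D\in\{7,8\}$. Suppose that for some admissible $\tau$ the multiset $\tau Y_0$, with $1$ adjoined if $D=7$, has the form
\begin{equation}\label{spin}
\{\alpha_1^{\pm1},\alpha_2^{\pm1},\alpha_3^{\pm1},(\alpha_1\alpha_2\alpha_3)^{\pm1}\}.
\end{equation}
Then $G^0=G_2$ if $D=7$, and $G^0=\mathrm{Spin}_7$ if $D=8$.
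\end{enumerate}
\end{theorem}

All three exceptional groups occur for $p=2$. Case (a) is given by $n=2$, $\chi=1$. For $\zeta$ of order $7$, the multisets $X=\{1,\zeta^{\pm2},\zeta^{\pm3},\zeta^{\pm3}\}$ and $X=\{1,1,1,\zeta^{\pm3},\zeta^{\pm3}\}$ give $G_2$ and $\mathrm{Spin}_7$.

\begin{theorem}\label{ST} Let $\chi=1$, $r\geq2$ and $(p,n)\neq(2,2)$. Put
$$K=\begin{cases}\mathrm{USp}(r)&\text{if $n$ is odd},\\ \mathrm{SU}(r)&\text{if $n$ is even and $p$ is odd},\\ \mathrm{SO}(r)&\text{if $n$ is even and $p=2$}.\end{cases}$$
There is a number $\varepsilon=\varepsilon(q,B,\psi)$ of absolute value $1$, equal to $1$ in the first and third cases, with the following property. Along any sequence of data $(q,B,\psi)$ with $n$ and $K$ fixed and $q\to\infty$, the numbers $\varepsilon q^{-n/2}\Delta(\F_q,a)$ $(a\in\F_q^*)$ become distributed as the trace of a Haar random element of $K$.
\end{theorem}

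The characteristic may vary along the sequence. So the constant $2n$ of Lin and Wan is optimal even over prime fields.

The proof of Theorem \ref{main}, in Section 3, starts from the toric complex of \cite{FW}. A change of variables turns it into a multiplicative convolution, to which Katz's theory \cite{K90} applies in every characteristic. For split $B$, the corresponding identity of Gauss sums is in \cite[\S3.1]{LW}.

Theorems \ref{mono} and \ref{ST} are proved in Section 4. The monodromy of general hypergeometric sheaves has been studied by Beukers and Heckman \cite{BH}, by Katz \cite{K90,K07}, and by Katz and Tiep \cite{KT21,KT25}. The group theory behind Theorem \ref{mono} overlaps with their work, in particular for $w=0$, for large $p$, for $D\geq10$ and for $G_2$. We give a direct argument that treats small ranks and small characteristics together. It rests on the Euler characteristic of the adjoint sheaf, a device familiar from \cite{FG}.

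\section{Hypergeometric sheaves}

\subsection{}\label{facts} In this section we work over $\overline\F_q$, and $X,Y$ denote arbitrary finite multisets of characters. For $\lambda\in\overline\F_q^*$, the complex $\Hyp_\lambda(X;Y)$ on $\Gm$ is the multiplicative $!$-convolution of the delta sheaf at $\lambda$, the complexes $(\cL_\psi\otimes\cK_\xi)[1]$ $(\xi\in X)$, and the complexes $\mathrm{inv}^*(\cL_{\bar\psi}\otimes\cK_{\bar\rho})[1]$ $(\rho\in Y)$. It is perverse. Tensoring it with $\cK_\tau$ multiplies $X$ and $Y$ by $\tau$. We use the following results of \cite{K90}.

\begin{enumerate}[(H1)]
\item (8.4.2) Let $X,Y$ be disjoint and not both empty. Put $D=\max(|X|,|Y|)$ and $w=\big||X|-|Y|\big|$. Then $\Hyp_\lambda(X;Y)=\mathcal F[1]$ is simple, and $\mathcal F$ is a sheaf of rank $D$ and Euler characteristic $-1$. The tame part of its local monodromy at $0$ (resp.\ $\infty$) has the characters $X$ (resp.\ $Y$), with one Jordan block for each distinct character.

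If $w>0$, then $\mathcal F$ is lisse on $\Gm$ and tame at the end belonging to the larger multiset. At the other end its wild part is irreducible of dimension $w$, with all slopes $1/w$.

If $w=0$, then $\mathcal F$ is everywhere tame, lisse outside $\lambda$, and extended across $\lambda$ by direct image. Inertia at $\lambda$ fixes exactly a hyperplane and has determinant $\prod Y/\prod X$.
\item (8.4.7) For any $X,Y,\rho$ there is an exact sequence
$$0\to\cK_\rho[1]\to\Hyp_\lambda(\rho,X;\rho,Y)\to\Hyp_\lambda(X;Y)\to0.$$
\item (8.9.1) If $p\nmid d$, then $[d]_*\Hyp_\lambda(X;Y)\cong\Hyp_{\lambda'}(X^{1/d};Y^{1/d})$. Here $X^{1/d}$ is the multiset of all $d$-th roots of the elements of $X$, and $\lambda'\in\lambda^d\F_p^*$.
\item (8.8.1, 8.8.2) The sheaf $\mathcal F$ of (H1) is self-dual if and only if $pw$ is even and $X,Y$ are stable under inversion. The pairing is alternating if $D,w$ are even and $\prod X=\prod Y$, and symmetric otherwise.
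\item (8.5.3) Every irreducible lisse sheaf on $\Gm$ of Euler characteristic $-1$ is as in (H1).
\end{enumerate}

\subsection{}\label{wild} Let $W$ be the wild part in (H1), and let $P$ be the wild inertia group. By \cite[1.14.2]{K88}, $W|_P$ is multiplicity free. If $p\nmid w$, then $W$ is induced from a character of Swan conductor $1$ of the subgroup of index $w$ of inertia. Hence $W|_P=\bigoplus_{\zeta^w=1}\theta_\zeta$, where $t\mapsto\theta_t$ is an injective homomorphism from the additive group of $\overline\F_q$ to the characters of $P$. A generator of tame inertia permutes these $w$ lines cyclically.

\section{Proof of Theorems \ref{main} and \ref{estimate}}

We return to the notation of the introduction.

\begin{lemma}\label{conv}
\begin{enumerate}[(i)]
\item $\EIK(\F_q,a)=-q^{-1}\sum_{\Nm(x)=a}\chi(x)+(-1)^n\Tr(F_a,\cH_{\bar a})$, where $F_a$ is the geometric Frobenius.
\item Geometrically $\cH[1]\cong\Hyp_\lambda(X;2R)$ for some $\lambda\in\F_p^*$.
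\item For any character $\sigma$ of $\F_q^*$, the compactly supported cohomology of $\cH[1]\otimes\cK_\sigma$ on $\mathbb G_{m,\overline\F_q}$ is a line in degree $0$, with Frobenius eigenvalue
$$(-1)^{n+1}q^{-1}(\omega\sigma^N)(-1)\,\mathrm g_B\big(\chi\cdot(\sigma\circ\Nm)\big)\,\mathrm g(\bar\omega\bar\sigma^N)^2.$$
\end{enumerate}
\end{lemma}

\begin{proof} (i) By orthogonality in $z$,
$$q\,\EIK(\F_q,a)=\sum_{\Nm(x)=a}\ \sum_{y\in\F_q^*}\ \sum_{z\in\F_q}\chi(x)\psi(y+z-yz\Tr(x)).$$
The terms with $z=0$ add up to $-\sum\chi(x)$. By the trace formula, the others add up to $(-1)^nq\Tr(F_a,\cH_{\bar a})$.

(ii) Put $u=-yzx$. In the coordinates $(u,y,z)$ on $\mathbb T\times\Gm^2$, the phase is $\Tr(u)+y+z$, and $\pi=(-1)^N\Nm(u)y^{-N}z^{-N}$. The sheaf $\cK_\chi(x)$ becomes $\cK_\chi(u)\otimes\cK_{\bar\omega}(y)\otimes\cK_{\bar\omega}(z)\otimes\omega(-1)^{\deg}$. Over $\overline\F_q$ we have $\mathbb T=\Gm^N$ and $\cK_\chi=\boxtimes_{\xi\in X}\cK_\xi$ (see \cite[\S2]{FW}). Therefore
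$$\cH[1]\cong\Hyp_{(-1)^N}(X;\emptyset)*_!\mathcal B*_!\mathcal B,\qquad\mathcal B=\mathrm{inv}_*[m]_*[p^k]_*(\cL_\psi\otimes\cK_{\bar\omega})[1].$$
Let $\omega_1$ be the unique character with $\omega_1^{p^k}=\omega$. By our normalization of $\psi$, we have $[p^k]^*(\cL_\psi\otimes\cK_{\bar\omega_1})\cong\cL_\psi\otimes\cK_{\bar\omega}$. Since $[p^k]$ is a universal homeomorphism, $[p^k]_*(\cL_\psi\otimes\cK_{\bar\omega})\cong\cL_\psi\otimes\cK_{\bar\omega_1}$. The $m$-th roots of $\omega_1$ are the elements of $R$. So (H3) gives $\mathcal B\cong\Hyp_{\lambda_1}(\emptyset;R)$ with $\lambda_1\in\F_p^*$, and (ii) follows.

(iii) In the same coordinates, the cohomology is geometrically a tensor product of $N+2$ complexes of the form $R\Gamma_c(\Gm,\cL_\psi\otimes\cK_\xi)[1]$. Each is a line in degree $0$. The eigenvalue is thus $-\sum_a\Tr(F_a,\cH_{\bar a})\sigma(a)$, and this sum factors as stated.
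\end{proof}

\begin{lemma}\label{sequence} There is an exact sequence as in Theorem \ref{main} satisfying (ii), in which $\cE$ is geometrically $\bigoplus_{\rho\in R}\cE_\rho$, with $\cE_\rho$ a successive extension of $\min(e(\rho),2)$ copies of $\cK_\rho$.
\end{lemma}

\begin{proof} Over $\overline\F_q$, apply (H2) $c$ times. We obtain a surjection of $\cH[1]$ onto $\Hyp_\lambda(X';Y')$, whose kernel $\cE[1]$ is a successive extension of the stated Kummer sheaves. It splits into the $\cE_\rho$, since there are no nontrivial extensions between distinct Kummer sheaves. The quotient is simple of Euler characteristic $1$. So $\cE[1]$ is the largest subobject all of whose constituents have Euler characteristic $0$. It is therefore stable under Frobenius, and the sequence descends to $\F_q$ \cite[5.1.2]{BBD}.

Being mixed and simple, $\cQ$ is pure of some weight $v$ \cite[5.3.4]{BBD}. Choose $\sigma$ with $\bar\sigma\notin X\cup R$, and extend $\F_q$ so that $\sigma^q=\sigma$. Then $\cE\otimes\cK_\sigma$ has no cohomology, and $\cQ\otimes\cK_\sigma$ has no inertia invariants at $0$ or $\infty$. Hence
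$$H^0_c(\cH[1]\otimes\cK_\sigma)=H^0_c(\cQ\otimes\cK_\sigma)=H^0(\cQ\otimes\cK_\sigma)$$
is pure of weight $v$. All the Gauss sums in Lemma \ref{conv} (iii) are now nontrivial, so $v=N+2-2=n+1$.

The other assertions of (ii) follow from (H1). Indeed, $|X'|=|Y'|$ only when $N=2m$, and then $p=2$ and $\lambda=1$.
\end{proof}

\begin{lemma}\label{lower} The sheaves $\cE_\rho$ satisfy Theorem \ref{main} (i).
\end{lemma}

\begin{proof} Assume $\rho^q=\rho$ and $e(\rho)\geq1$. The sheaf $\mathcal U=\cE_\rho\otimes\cK_{\bar\rho}$ is geometrically unipotent, and $\dim H^1_c(\mathcal U)$ is its number of Jordan blocks. The group $H_c^{-1}$ of a perverse sheaf on $\Gm$ vanishes. So $H^1_c(\mathcal U)$ injects into $H^0_c(\cH[1]\otimes\cK_{\bar\rho})$. By Lemma \ref{conv} (iii) this is a line with eigenvalue $\gamma_\rho$, because $\omega\bar\rho^N=1$ and $\mathrm g(1)=-1$. Thus $\mathcal U$ has one Jordan block.

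Let $\mathcal U_0=\beta^{\deg}$ be the subsheaf of geometric invariants. Then $H^1_c(\mathcal U_0)\to H^1_c(\mathcal U)$ is injective, hence bijective. Frobenius acts trivially on $H^1_c(\Gm,\Ql)$, so $\beta=\gamma_\rho$. If $\mathcal U$ has rank $2$, write $\mathcal U/\mathcal U_0=\beta'^{\deg}$. The connecting map $H^1_c(\mathcal U/\mathcal U_0)\to H^2_c(\mathcal U_0)$ is then injective, so $\beta'=q\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Only (iii) and (iv) remain, so let $p=2$ and $N=2m$. The set $R$ is a coset of a group of odd order $m$. Hence $\prod R=\rho^m$ for any $\rho\in R$, and
$$\textstyle\prod Y'/\prod X'=(\prod R)^2/\prod X=\rho^{N}/\omega=1.$$
If $r>0$, then by (H1) the local monodromy at $1$ fixes exactly a hyperplane and has trivial determinant. It is therefore a transvection, and $r\geq2$. The stalk $\cP_{\bar1}$ is the space of inertia invariants. By \cite[1.8.4]{D}, each of the $r-2$ blocks of size one contributes the weight $n$, and the block of size two contributes the weight $n-1$.

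If $r=0$, then $\cQ$ is geometrically the delta sheaf at $1$. If $\omega\neq1$, then $1\notin R$, so $H^0_c(\cQ)=H^0_c(\cH[1])$. Lemma \ref{conv} (iii) gives the eigenvalue $b$. If $\omega=1$, then $H^1_c(\cE)\to H^0_c(\cH[1])$ is bijective by the proof of Lemma \ref{lower}. Hence $H^0_c(\cQ)\cong H^2_c(\cE)$, with eigenvalue $q^2\gamma_1=b$. \qed

\subsection{Proof of Theorem \ref{estimate}}
Frobenius permutes the $\cE_\rho$, and only those with $\rho^q=\rho$ contribute to its trace. So $\Tr(F_a,\cE_{\bar a})=\sum\kappa_\rho\gamma_\rho\rho(a)$, and Lemma \ref{conv} (i) gives
$$\Delta(\F_{q^s},a)=(-1)^{n+1}\Tr(F_a^s,\cQ_{\bar a})\qquad(s\geq1).$$
The bounds and (iii) now follow from Theorem \ref{main}. By Dirichlet's simultaneous approximation theorem, finitely many complex numbers of absolute value $1$ have $s$-th powers all arbitrarily close to $1$ for infinitely many $s$. This gives the upper limits. \qed

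\section{Proof of Theorems \ref{mono} and \ref{ST}}

\subsection{}\label{setting} Let $V$ be the representation of $G$ given by $\cP_0$, and let $\g=\mathrm{Lie}\,G$. The algebra $\g$ is semisimple \cite[1.3.9]{D}. By the definition of $d$, no nontrivial character stabilizes both $X_0$ and $Y_0$. So $\cP_0$ is not induced from a Kummer covering.

If $(*)$ holds, the largest multiplicity in $Y_0$ is $2$. The logarithm of the unipotent part of the monodromy at $\infty$ is then an element $\nu\in\g$ with $\nu\neq0$ and $\nu^2=0$, which commutes with inertia at $\infty$. If $w=0$, then $\cP_0$ has a transvection at $\mu$, as $\cP$ has at $1$. So $G$ is infinite under each hypothesis of Theorem \ref{mono}, and we assume this from now on.

Suppose $w\neq1$. Then every character of $G$ is a Kummer sheaf. For $w\geq2$ this holds because its slopes are integers $\leq1/w$. For $w=0$ it holds because the character is tame and kills the transvection. By (H4), we are therefore in the symplectic (resp.\ orthogonal) case if and only if $G$ preserves a nonzero alternating (resp.\ symmetric) form up to scalars. The two cases exclude each other, since $V$ has no nontrivial Kummer self-twist.

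\begin{lemma}\label{isotypic} The $\g$-module $V$ is isotypic.
\end{lemma}

\begin{proof} Otherwise $V$ is induced from a proper subgroup containing $G^0$. If $w=0$, the corresponding covering is tame and unramified at $\mu$, so it is a Kummer covering. This is excluded.

If $w>0$, then $\cP_0$ is the direct image of a lisse sheaf $\mathcal F$ on a connected finite \'etale covering $C$ of $\Gm$. If $\mathcal F$ had rank one, $G^0$ would be a torus and hence trivial. So its rank is at least $2$. From
$$-1=\chi_c(C,\mathcal F)\leq\mathrm{rank}(\mathcal F)\,\chi_c(C)\leq0$$
we get $\chi_c(C)=0$. Thus $C\cong\Gm$, and the covering is again a Kummer covering.
\end{proof}

We call $V$ \emph{classical} if $\g$ is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$.

\begin{lemma}\label{lie} Suppose $\g$ is simple and acts irreducibly on $V$. Let $x\in\g$ be nonzero and nilpotent. If $\mathrm{rank}\,x\leq2$, or if $x^2=0$ and $D\leq9$, then $V$ is classical, or $(G^0,D)$ is $(G_2,7)$ or $(\mathrm{Spin}_7,8)$. If $\mathrm{rank}\,x=1$, then $\g$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
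\end{lemma}

\begin{proof} Passing to the orbit closure, we may take $x$ to be a root vector for the highest root $\vartheta$. If $x^2\neq0$, its only nontrivial Jordan block has size $3$. Then all weights of $V$ are even on $\vartheta^\vee$, so no root takes the value $1$ on $\vartheta^\vee$. This forces $\g=\mathfrak{sl}_2$ and $D=3$.

If $x^2=0$, the highest weight takes the value $1$ on $\vartheta^\vee$. The possible modules, and the rank of $x$ on them, are as follows.
\begin{itemize}
\item $\Lambda^j$ for $\mathfrak{sl}_s$, with rank $\binom{s-2}{j-1}$.
\item The fundamental module $\Lambda^j_0$ of $\mathfrak{sp}_{2s}$, with rank the dimension of $\Lambda_0^{j-1}$ for $\mathfrak{sp}_{2s-2}$.
\item The vector and (half-)spin modules of $\mathfrak{so}_s$, with ranks $2$ and $D/4$.
\item The smallest modules of $G_2,F_4,E_6,E_7$, with ranks $2,6,6,12$.
\end{itemize}
The lemma follows by inspection.
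\end{proof}

\subsection{}\label{ineqsec} Until the end of Lemma \ref{exceptional}, assume $w>0$. Let $J$ be the inertia group at the tame end, and let $I\supset P$ be the inertia and wild inertia groups at the other end. Write $V=T\oplus W$, with $T=V^P$ and $\dim W=w$. The algebra $\g^P$ is reductive in $\g$.

If $p\nmid N$, then $\infty$ is the tame end, $w=N/d$ and $D\leq2w$. Moreover, the ratio of any two elements of $Y_0$ has order dividing $w$. If $p\mid N$, then $\infty$ is the wild end and $w=(p^k-2)m/d\geq m/d$. Here $\dim T=|Y_0|\leq2m/d$. If $(*)$ fails, then $|Y_0|\leq m/d$. If $(*)$ holds, then $\g^P$ contains $\nu$ and so is not abelian. In all cases
\begin{equation}\label{size}
D\leq3w,\qquad\text{and}\qquad D\leq2w\ \text{ if $\g^P$ is abelian}.
\end{equation}

Let $A$ be a representation of $G$ with $A^G=0$. The direct image on $\mathbb P^1$ of the corresponding sheaf has only $H^1$. So its Euler characteristic $\dim A^J+\dim A^I-\mathrm{Swan}(A)$ is $\leq0$. The slopes of $A$ are at most $1/w$, and therefore
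\begin{equation}\label{ineq}
w(\dim A^J+\dim A^I)\leq\dim A-\dim A^P.
\end{equation}

\begin{lemma}\label{tensor} Suppose that $\g$ is not simple, or does not act irreducibly. Then $\g^P$ is abelian and $D\leq9$. If some simple factor of $\g$ is stable under $J$, then $D=4$, $w\leq3$ and $G\subset\mathrm{GL}_2\otimes\mathrm{GL}_2$.
\end{lemma}

\begin{proof} Let $\mathfrak s$ be a simple factor of $\g$, and let $t$ be the size of its $G$-orbit. By Lemma \ref{isotypic}, $V=U\otimes U'$, where $U$ is an irreducible $\mathfrak s$-module. The dimensions $u,u'$ of $U,U'$ are at least $2$, and $u^t$ divides $D$. Since $2^t\leq D\leq3w$, we have $t\leq w$. The permutation representation on the orbit has Swan conductor at most $(t-1)/w<1$, so it is tame. Thus $P$ stabilizes $\mathfrak s$, and $J$ is transitive on the orbit.

A central extension of $P$ therefore acts on $U$ and on $U'$. We claim that both actions are multiplicity free. If an irreducible $\Theta$ occurs twice in $U$, then $P$ is trivial on $\Theta\otimes U'$, because $W|_P$ is multiplicity free. So $P$ acts projectively trivially on $U'$. Then $V|_P$ is $u'$ copies of one representation, which forces $W=0$, a contradiction. The same argument applies to $U'$. It follows that $\g^P$ is abelian and $\dim T\leq\min(u,u')$.

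Let $A$ be the sum of the $t$ conjugates of the space $\End^0(U)$ of traceless endomorphisms. A generator of $J$ permutes them cyclically, and its $t$-th power acts on $\End(U)$ by an inner automorphism. So $\dim A^J\geq u-1$, and (\ref{ineq}) gives $w\leq t(u+1)$.

If $t\geq2$, then $u^t\leq D\leq t(u+1)+u$. This leaves $t=2$, $u\leq3$, or $t=3$, $u=2$. As $u^t\mid D$, we get $D\leq9$. If $t=1$, the same argument for $\End^0(U')$ gives $w\leq u'+1$. Then $uu'\leq2\min(u,u')+1$, so $u=u'=2$ and $w\leq3$.
\end{proof}

\begin{lemma}\label{ranktwo} If $\g^P$ is not abelian, then $\g$ contains a nonzero nilpotent element of rank at most $2$.
\end{lemma}

\begin{proof} By Lemma \ref{tensor}, $\g$ is simple and acts irreducibly. Choose a copy of $\mathfrak{sl}_2$ in $\g^P$. It acts by scalars on each irreducible $P$-summand of $W$, so it kills $W$. Its standard semisimple element $h$ defines $P$-stable gradings $V=\bigoplus V_i$ and $\g=\bigoplus\g_i$, with $W\subset V_0$ and $V_i\subset T$ for $i\neq0$.

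Suppose $P$ acts trivially on $\g_i$ for all $i\neq0$. Then $\g_iW\subset W\cap V_i=0$. The vectors of $V_0$ killed by all these $\g_i$ would form a nonzero $\g$-submodule killed by $h$, which is impossible.

So some $\g_i$ with $i\neq0$ contains a nontrivial irreducible $P$-module $\Theta$. Take $0\neq x\in\Theta$, which is nilpotent. Each $v\in T$ gives a $P$-map $\Theta\to V$, $y\mapsto yv$. Since $\dim\mathrm{Hom}_P(\Theta,V)\leq1$, we get $\dim xT\leq1$. Dually, $x$ followed by the projection to $T$ has rank at most $1$. As $xW\subset V_i\subset T$, we get $\dim xW\leq1$.
\end{proof}

\begin{lemma}\label{abelian} If $\g^P$ is abelian and $D\geq10$, then $V$ is classical.
\end{lemma}

\begin{proof} Again $\g$ is simple and acts irreducibly. A generator of $J$ induces an automorphism of the Dynkin diagram that fixes the highest weight of $V$. Let $l$ be its number of orbits on the nodes. A generic element of the corresponding component of $\mathrm{Aut}(\g)$ has an $l$-dimensional fixed space, so $\dim\g^J\geq l$ by semicontinuity. By (\ref{size}) and (\ref{ineq}),
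\begin{equation}\label{cox}
D/2\leq w\leq(\dim\g-\dim\g^P)/l.
\end{equation}
If $l=1$, then either $\g=\mathfrak{sl}_2$ and $D\leq6$, or $\g=\mathfrak{sl}_3$ and $V$ is self-dual with $D\leq16$, so that $D\leq8$. Hence $l\geq2$ and $D\leq\dim\g$. Also $V$ is not the adjoint module. Otherwise $\g$ would be a Kummer twist of $V$, and $\dim\g-\dim\g^P=w<wl$.

Suppose $V$ is not classical. By the known list of modules of dimension at most $\dim\g$ (see \cite{AVE}), it is, up to automorphism, one of the following: $\Lambda^2$ or $\mathrm{Sym}^2$ for $\mathfrak{sl}_s$; $\Lambda^3$ for $\mathfrak{sl}_6,\mathfrak{sl}_7,\mathfrak{sl}_8$; $\Lambda^2_0$ for $\mathfrak{sp}_{2s}$; $\Lambda^3_0$ for $\mathfrak{sp}_6$; a (half-)spin module; or the smallest module of $G_2,F_4,E_6,E_7$. The inequalities (\ref{cox}) and $D\geq10$ leave only these cases:
$$\begin{array}{c|ccccccc}
\g&\mathfrak{sl}_4&\mathfrak{sl}_5&\mathfrak{sl}_6&\mathfrak{sp}_6&\mathfrak{sp}_6&\mathfrak{so}_9,\ \mathfrak{so}_{10}&F_4\\ \hline
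V&\mathrm{Sym}^2&\Lambda^2&\Lambda^3&\Lambda^2_0&\Lambda^3_0&\text{spin}&\text{smallest}\\
D&10&10&20&14&14&16&26\\
w&5&5,6&10,11&7&7&8,9&13\\
o&6&9&14&8&9&11&16
\end{array}$$
Here $o$ is a lower bound for the dimension of every $G^0$-orbit in $\mathbb P(V)$ other than the closed orbit $Z$. In the fourth, sixth and seventh columns it is $\dim Z+1$. In the first two it is the dimension of the next rank stratum. For the two modules of trivectors it is the dimension of the second of their four orbits (see \cite{LM}), which is that of $v_1\wedge(v_2\wedge v_3+v_4\wedge v_5)$.

In each case $\dim T\geq2$. The algebra $\g^P$ is diagonalizable, so it has independent eigenvectors $v',v''\in T$. For every $v\in T$ we have $\g v\subset\g^Pv+W$. The line joining $v'$ and $v''$ is not contained in $Z$. Otherwise $v''$ would lie in the tangent space $\g v'$ of the cone over $Z$, whereas $\g v'\subset\Ql v'+W$.

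So this line has a point $v$ outside $Z$. Its orbit has dimension $\dim(\g v+\Ql v)-1$. This is at most $w+1$, and at most $w$ if $\g^P=0$. Now $o>w+1$ except in the first and fourth columns. In those two, $o>w$ and (\ref{cox}) forces $\g^P=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{exceptional} Assume $(*)$. If $(G^0,D)$ is $(G_2,7)$ or $(\mathrm{Spin}_7,8)$, then we are in case (b) of Theorem \ref{mono}. Conversely, in case (b) we have $G^0\neq\mathrm{SO}_D$.
\end{lemma}

\begin{proof} Let $G^0$ be $G_2$ or $\mathrm{Spin}_7$. We are in the orthogonal case, so $pw$ is even. After a Kummer twist, $G\subset\mathrm O_D$, and $G\subset\mathrm{SO}_7$ if $D=7$. The normalizer of $G^0$ in $\mathrm O_D$ is $\pm G^0$, so $G=G^0$. Hence the eigenvalues of each element of $G$, with $1$ adjoined if $D=7$, have the form (\ref{spin}). In particular, if four of the eight are $1$, the other four are $\alpha^{\pm1},\alpha^{\pm1}$ for some $\alpha$.

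Applying (\ref{ineq}) to $\g$ gives $w\leq7$. If $p\nmid N$, then $w\geq4$ and $p\nmid w$. If $p\mid N$, then $|Y_0|\geq4$, since $\nu$ has rank at least $2$. Thus $m/d\geq2$, $(p^k-2)m/d\leq4$ and $p^km/d\geq7$, which forces $p=3$ and $w=4$.

We use \ref{wild} to exclude $w=4$ and $w=5$. If $w=4$, then $p$ is odd. With $i^2=-1$, every $s\in P$ satisfies $\theta_1(s)=\theta_i(s)^{\pm1}$. So $P$ is the union of the proper subgroups $\ker\theta_{1\pm i}$, which is impossible. If $w=5$, then $p=2$. The only $\F_2$-linear relation among the fifth roots of unity is that their sum vanishes. So some $s\in P$ has exactly two eigenvalues $-1$ and all others $1$, which is also impossible. Hence $w\in\{6,7\}$ and $p\nmid N$. A generator of $J$ shows that $Y_0$ has the form required in (b).

Conversely, assume (b) and twist by $\tau$. Then $G\subset\mathrm{SO}_D$, because $\det V$ is a Kummer sheaf that is trivial on $J$. Put $A=\Lambda^{D-4}V$, of dimension $35$ or $70$. A generator of $J$ is conjugate to the companion matrix of its characteristic polynomial. For generic values of the parameters in (\ref{spin}), this matrix fixes a subspace of $A$ of dimension $5$ if $D=7$, and $8$ if $D=8$. By semicontinuity, $\dim A^J\geq5$, resp.\ $\dim A^J\geq8$.

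Let $s\in I$ be a generator of a complement to $P$. Choose $P$-eigenvectors $v_j=s^jv_0$ $(0\leq j<w)$ spanning $W$. Then $s^w$ acts on $W$ by a sign.

Suppose $w=7$, so $p=2$. Then $s$ has odd pro-order, so $s^7=1$ on $W$ and $s=1$ on $T$. The characters of $P$ on $V$ are indexed by $\F_8^*$ or by $\F_8$. A basis of $A^P$ is indexed by the $7$ triples, resp.\ $14$ quadruples, with sum zero. These are permuted freely by $s$. So $\dim A^I=1$, resp.\ $2$.

Suppose $w=6$. The symmetric form pairs $v_0$ with $v_3$, and $(v_0,v_3)=(v_3,s^6v_0)$. So $s^6=1$ on $W$, and $s$ has determinant $-1$ on $W$ and hence on $T$. Therefore $T$ is spanned by an eigenvector $t_-$ with eigenvalue $-1$, together with a fixed vector $t_+$ if $D=8$. For $D=7$, the vector $v_0\wedge v_3\wedge t_-$ is fixed by $P$ and $s^3$. For $D=8$, the vectors $v_0\wedge v_3\wedge v_1\wedge v_4$ and $v_0\wedge v_3\wedge t_+\wedge t_-$ are fixed by $P$ and $s^3$, and the two vectors $v_0\wedge v_2\wedge v_4\wedge t_\pm$ are fixed by $P$ and $s^2$. Summing over $s$-orbits gives $\dim A^I\geq1$, resp.\ $\dim A^I\geq4$.

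In all four cases $w(\dim A^J+\dim A^I)\geq\dim A$ and $A^P\neq0$. So (\ref{ineq}) fails, and $A^G\neq0$. But $\mathrm{SO}_D$ has no invariants in $A$.
\end{proof}

\subsection{Proof of Theorem \ref{mono}}
If $w=0$, then $\g$ contains a nilpotent element of rank one. By Lemma \ref{isotypic}, $V$ is a tensor product of irreducible modules of the simple factors of $\g$ and a multiplicity space. The orbit closure of our element contains a nonzero element of one simple factor, again of rank one. So that factor acts irreducibly and equals $\g$. By Lemma \ref{lie}, $V$ is classical.

If $w>0$ and $D\geq10$, then $V$ is classical by Lemmas \ref{tensor}, \ref{ranktwo}, \ref{lie} and \ref{abelian}.

Now let $w>0$ and $D\leq9$, and assume $(*)$. If $\g$ is simple and acts irreducibly, apply Lemma \ref{lie} to $\nu$, and then Lemma \ref{exceptional}. We find that $V$ is classical, except exactly in case (b).

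Otherwise $\g^P$ is abelian by Lemma \ref{tensor}. So $p\nmid N$ by \ref{ineqsec}, and $\nu$ commutes with $J$. Since $\nu^2=0$, the element $\nu$ lies in a single simple factor, which is thus stable under $J$. Hence $V=U\otimes U'$ with two-dimensional factors, $\nu\in\mathfrak{sl}(U)$, and $w\in\{2,3\}$. We are in the orthogonal case. As $\nu$ has rank $2$, the multiset $Y_0$ consists of two characters, each taken twice.

If $w=2$, their ratio is the quadratic character $\eta$, and $\prod\tau Y_0=1$ for admissible $\tau$. Orthogonality then forces $\tau X_0=\{1,\eta\}$. So $\eta$ stabilizes $X_0$ and $Y_0$, a contradiction. Therefore $w=3$ and $p=2$, which is case (a). The group $J$ acts on $\End^0(U')$ through the three characters of order dividing $3$. By (\ref{ineq}), this sheaf is totally wild of Swan conductor $1$, hence irreducible. By (H5) and (H3) it is induced from a sheaf of rank one, so its monodromy is finite. Thus $\g=\mathfrak{sl}(U)$. Conversely, in case (a) the algebra $\g\subset\mathfrak{so}_4$ cannot be both simple and irreducible, so this analysis applies.

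Finally, when $V$ is classical and $w\neq1$, the group is identified by \ref{setting}. If $w=1$, then $p=3$ and there is no admissible character. Also $D\leq3$ and $(*)$ holds. Since $\mathfrak{so}_3$ has no nonzero element of square zero, $G^0=\mathrm{SL}_D$. \qed

\subsection{Proof of Theorem \ref{ST}}
For $\chi=1$, the multiset $X'$ consists of $n-1$ copies of $1$, and $Y'=2(R-\{1\})$. So $d=1$. Both multisets are stable under inversion and have product $1$, and $w\neq1$ since $r\geq2$. Hence $\det\cP$ is geometrically trivial, and $\cP$ is geometrically self-dual when $pw$ is even.

If $m>1$, then $(*)$ holds, and neither exception in Theorem \ref{mono} arises for $(p,n)\neq(2,2)$. So $G$ is the complexification of $K$. If $m=1$, then $\cP$ is geometrically a translate of the classical Kloosterman sheaf of rank $n-1$, and the same conclusion is \cite[11.1]{K88}.

Next we show that $\cP'=\cP\otimes((-1)^n\varepsilon q^{-n/2})^{\deg}$ has arithmetic monodromy group $G$ for a suitable $\varepsilon$. If $K=\mathrm{SU}(r)$, choose $\varepsilon$ so that $\det\cP'$ is trivial. Otherwise take $\varepsilon=1$. The sums are then real over every extension of $\F_q$: this is clear for $p=2$, and follows from $x\mapsto-x$ for odd $n$. So $\cP'$, being irreducible and pure of weight $0$, is arithmetically self-dual. This settles the symplectic case. In the orthogonal case, the image of $\nu$ is an isotropic subspace of dimension $n=r/2$, stable under the decomposition group at $\infty$. That group therefore acts with determinant $1$, and the geometrically trivial sheaf $\det\cP'$ is trivial.

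Let $\Lambda$ be a nontrivial irreducible representation of $K$. The sheaf $\Lambda(\cP')$ has no $H^2_c$. Moreover $\dim H^1_c\leq\dim\Lambda$, because the sheaf is either tame on $\Gm-\{1\}$, or lisse on $\Gm$ with one wild end of slopes at most $1$. By \cite[3.3.1]{D}, the sum of its Frobenius traces over the $\F_q$-points of the lisse locus has absolute value at most $(\dim\Lambda)\sqrt q$. This bound is uniform in $p$, $B$ and $\psi$, and the Peter--Weyl theorem gives the equidistribution. \qed

\medskip
Theorems \ref{estimate} and \ref{main} cover all cases, but Theorem \ref{mono} leaves one range open.

\begin{question} Suppose that $N>2m$ and that every element of $R$ occurs in $X$. Which finite groups $G$ occur, and which infinite groups occur for $D\leq9$? Already for $m=1$, this range contains every Kloosterman sheaf of rank $p^k-2$ whose characters have product $1$. The question is thus part of the classification studied in \cite{KT21,KT25}.
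\end{question}

\end{document}
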